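\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\sP}{\mathscr P}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
\newcommand{\sX}{\mathscr X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\Cyl}{\mathcal{FC}^\infty}
\newcommand{\X}{\mathfrak X}
\newcommand{\D}{\mathbf D}
\newcommand{\grad}{\boldsymbol\nabla}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\emp}{\mathsf e}
\newcommand{\dist}{\mathsf d}
\newcommand{\g}{\mathsf g}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}
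\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ese}[thm]{Example}

\title{An elementary proof of the Rademacher theorem\\ on $L^2$-Wasserstein spaces over closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP$ be a Borel probability measure on the $L^2$-Wasserstein space over a closed Riemannian manifold, and suppose that $\PP$ admits an integration-by-parts formula. We give a short proof of Dello Schiavo's theorem that $W_2$-Lipschitz functions lie in the associated Dirichlet space and are $\PP$-a.e.\ differentiable along all smooth flows. The proof uses no optimal plans, no Kantorovich potentials and no metric Sobolev theory. It yields every conclusion of the theorem from integration by parts alone, without quasi-invariance of $\PP$ or regularity of optimal transport on the manifold.
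\end{abstract}

\tableofcontents

\section{Introduction}

Let $\sP_2$ be the $L^2$-Wasserstein space over a closed Riemannian manifold $(M,\g)$. Smooth vector fields on $M$ move measures by push-forward, and so define a gradient for functions on $\sP_2$. Integrating its squared norm against a probability measure $\PP$ on $\sP_2$ gives an energy $\cE$. Building on the work of M.~R\"ockner and A.~Schied on configuration spaces~\cite{RS}, L.~Dello Schiavo proved a Rademacher theorem in this setting~\cite[Thm.~2.10]{DS}. If $\PP$ is atomless and admits integration by parts, then $\cE$ is closable and Lipschitz functions belong to its domain. If $\PP$ is also quasi-invariant under flows, then they are a.e.\ differentiable. If optimal maps between smooth positive densities on $M$ are smooth, then they are limits in energy of cylinder functions.

The proof in~\cite{DS} starts from the distance functions $W_2(\nu,\,\cdot\,)$. These are differentiated by means of the Brenier--McCann theorem and N.~Gigli's analysis of tangent plans~\cite{Gig}, and approximated by means of smooth Kantorovich potentials. General Lipschitz functions are then reached by taking maxima. Later, M.~Fornasier, G.~Savar\'e and G.~E.~Sodini~\cite{FSS} showed that cylinder functions are dense in energy in the metric Sobolev space of $\sP_2$, for every reference measure and every complete base manifold; see also~\cite{Sod}. Their result makes the assumption on optimal maps unnecessary. It too rests on distance functions: it combines a density criterion in metric Sobolev spaces, estimates for Kantorovich potentials on $\R^d$, and a transfer from $\R^d$ to manifolds.

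Here we prove the whole theorem (Thm.~\ref{t:main}) by working directly with an arbitrary Lipschitz function $u$. There are two observations.

First, it is enough to approximate $u$ by cylinder functions with \emph{some} uniform gradient bound, because the sharp bound can be read off afterwards from difference quotients. We may therefore disregard the geometry of $M$, embed it in a Euclidean space, and replace $u(\mu)$ by the mean of a polynomial in $n$ independent samples of $\mu$.

Second, integration by parts makes the shifts of $\PP$ along a flow continuous in total variation. A set which is negligible for almost every shift is then negligible for $\PP$ itself. This replaces quasi-invariance, so that one argument covers the cases treated separately in~\cite{DS}.

Of $W_2$ we use only that it metrizes narrow convergence and that any coupling bounds it from above. Beyond basic measure theory and Hilbert space theory, the tools are the Stone--Weierstrass theorem, Whitney's embedding theorem, the law of large numbers, and the a.e.\ differentiability of Lipschitz functions of one real variable.

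Several of the devices are borrowed. Approximation by sampling goes back to Bernstein polynomials and is familiar in mean-field theory, e.g.~\cite[Ch.~5]{CD}, \cite{Mar}. A.~Cosso and M.~Martini~\cite{CM} showed that it preserves Lipschitz constants on $\sP_2(\R^d)$, and Proposition~\ref{p:approx} is a polynomial variant of their construction. Formula~\eqref{eq:shift}, which we reprove, is the counterpart of~\cite[Lem.~6.1]{RS} and also appears in~\cite{DS}. The identification of directional derivatives by duality, and the passage from countably many directions to all, follow the scheme of~\cite{NZ,RS,DS}. On linear spaces, the continuity of shifts of a differentiable measure is classical~\cite{Bog}; see~\cite{BM} for Rademacher theorems in that setting. Recently, L.~Ambrosio, L.~Gennaioli, G.~Savar\'e and A.~Shaposhnikov~\cite{AGSS} proved a Rademacher theorem for log-concave measures on Banach spaces. They too construct a weak differential before identifying it pointwise, and they transfer null sets by setwise continuity~\cite[Prop.~2.3(c)]{AGSS}. Our contribution is the reduction of the theorem on $\sP_2$ to these devices, together with the removal of quasi-invariance, which to our knowledge is new on $\sP_2$.

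\paragraph{Outline of the paper}
We state the theorem in Section~\ref{s:statement} and compare it with its original form. Section~\ref{s:prelim} recalls a few elementary facts, and Section~\ref{s:proof} contains the proof. In Section~\ref{s:example} we exhibit a fully supported measure which is covered by the theorem and is not quasi-invariant.

\section{The Rademacher Theorem on \texorpdfstring{$\sP_2$}{P2}}\label{s:statement}

As in~\cite{DS}, the manifold $(M,\g)$ is smooth, closed and connected, of positive dimension. We write $\dist$ for its distance and $\sP$ for the set of Borel probability measures on $M$.

\paragraph{The metric structure}
For $\mu,\nu\in\sP$ let
\[
W_2(\mu,\nu)^2\coloneqq\inf_\pi\int\dist(x,y)^2\diff\pi(x,y),
\]
where $\pi$ ranges over the couplings of $\mu$ and $\nu$. Then $\sP_2\coloneqq(\sP,W_2)$ is a compact metric space carrying the narrow topology~\cite[Ch.~6]{Vil}. A Lipschitz function $u\colon\sP_2\to\R$ has Lipschitz constant $\Lip[u]$ and \emph{slope}
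\[
\abs{\mathrm Du}(\mu)\coloneqq\limsup_{\nu\to\mu}\frac{\abs{u(\nu)-u(\mu)}}{W_2(\nu,\mu)}\le\Lip[u].
\]

\paragraph{The differential structure}
Let $\X^\infty$ be the space of smooth vector fields on $M$, with supremum norm $\norm{\cdot}_\infty$. For $\mu\in\sP$ let $\X_\mu$ be its Hilbert completion for
\[
\scal{w}{w'}_\mu\coloneqq\int\g(w,w')\diff\mu .
\]
A \emph{section} $V$ of the tangent bundle $T^{\mathrm{Der}}\sP_2\coloneqq\bigsqcup_\mu\X_\mu$ is \emph{measurable} if $\scal Vw\colon\mu\mapsto\scal{V(\mu)}{w}_\mu$ is Borel for every $w\in\X^\infty$.

The flow $\psi^{w,t}$ of $w\in\X^\infty$ induces a jointly continuous action $\Psi^{w,t}\mu\coloneqq\psi^{w,t}_\sharp\mu$ of $\R$ on $\sP$. We denote difference quotients along it by
\[
\Delta^w_tu\coloneqq\frac{u\circ\Psi^{w,t}-u}{t},\qquad t\ne0 .
\]

\begin{defs}[Cylinder functions]
The algebra $\Cyl$ consists of the functions $u(\mu)=F(\mu f_1,\dots,\mu f_k)$, where $F\in\cC^\infty(\R^k)$, $f_i\in\cC^\infty(M)$ and $\mu f\coloneqq\int f\diff\mu$. For such $u$ set
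\[
\grad u(\mu)\coloneqq\sum_{i=1}^k(\partial_iF)(\mu f_1,\dots,\mu f_k)\,\nabla f_i,
\qquad
\grad_wu\coloneqq\scal{\grad u}{w}.
\]
\end{defs}

If $u\in\Cyl$, then $\grad_wu$ and $u\circ\Psi^{w,t}$ belong to $\Cyl$. The chain rule and the group law give
\begin{equation}\label{eq:cyl}
\frac{\diff}{\diff t}\,u\circ\Psi^{w,t}=(\grad_wu)\circ\Psi^{w,t}=\grad_w(u\circ\Psi^{w,t}).
\end{equation}
In particular, $\grad u(\mu)\in\X_\mu$ does not depend on the representation of $u$.

Let $\PP$ be a Borel probability measure on $\sP$. We make a single assumption on it.

\begin{ass}[Integration by parts]\label{a:ibp}
For every $v\in\Cyl$ and $w\in\X^\infty$ there is a function $\grad_w^*v\in L^1(\PP)$ with
\begin{equation}\label{eq:ibp}
\int\grad_wu\cdot v\diff\PP=\int u\cdot\grad_w^*v\diff\PP,\qquad u\in\Cyl .
\end{equation}
\end{ass}

This is the integration-by-parts hypothesis of~\cite{DS}. The integrability of $\grad^*_wv$ is implicit there, since~\eqref{eq:ibp} has to make sense for $u=\one$.

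\begin{defs}[Pre-domains]\label{d:F}
A bounded Borel function $u$ on $\sP$ belongs to $\cF$ if there is a measurable section $\D u$ with $\int\norm{\D u(\mu)}_\mu^2\diff\PP(\mu)<\infty$ and
\begin{equation}\label{eq:F}
\Delta^w_tu\xrightarrow{\,t\to0\,}\scal{\D u}{w}\quad\text{in }L^2(\Psi^{w,s}_\sharp\PP),\qquad w\in\X^\infty,\ s\in\R .
\end{equation}
We put $\cF_\cont\coloneqq\cF\cap\cC(\sP)$ and
\begin{equation}\label{eq:E}
\cE(u,v)\coloneqq\int\scal{\D u(\mu)}{\D v(\mu)}_\mu\diff\PP(\mu).
\end{equation}
\end{defs}

By~\eqref{eq:cyl} and bounded convergence, $\Cyl\subset\cF_\cont$, with $\D u=\grad u$.

\begin{thm}\label{t:main}
Let Assumption~\ref{a:ibp} hold.
\begin{enumerate}
\item[(1)] The forms $(\cE,\Cyl)$, $(\cE,\cF_\cont)$ and $(\cE,\cF)$ are well defined and closable on $L^2(\PP)$. Their closures, with domains $\sF_0\subset\sF_\cont\subset\sF$, are strongly local Dirichlet forms.
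\item[(2)] To every $u\in\sF$ corresponds a measurable section $\D u$, equal to $\grad u$ if $u\in\Cyl$, in such a way that~\eqref{eq:E} holds on $\sF$. The form $(\cE,\sF)$ has carr\'e du champ $\boldsymbol\Gamma(u)(\mu)=\norm{\D u(\mu)}_\mu^2$.
\item[(3)] \emph{(Rademacher property)} Every Lipschitz function $u\colon\sP_2\to\R$ belongs to $\sF_0$. Moreover, there is a Borel set $\Omega^u$ with $\PP(\Omega^u)=1$ such that
\begin{enumerate}
\item[(3.i)] $\norm{\D u(\mu)}_\mu\le\abs{\mathrm Du}(\mu)\le\Lip[u]$ for every $\mu\in\Omega^u$;
\item[(3.ii)] for every $w\in\X^\infty$, we have $\Delta_t^wu\to\scal{\D u}{w}$ as $t\to0$, both at every point of $\Omega^u$ and in $L^2(\PP)$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{rem}[On the hypotheses]
These are all the conclusions of~\cite[Thm.~2.10]{DS}. There, $\PP$ is also assumed to be atomless. The slope bound and (3.ii) are obtained when $\PP$ is quasi-invariant under all $\Psi^{w,t}$, with a lower bound on the Radon--Nikod\'ym derivatives. The membership $u\in\sF_0$, as opposed to $u\in\sF_\cont$, is obtained when $M$ has the smooth transport property. None of these additional hypotheses enters below.
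\end{rem}

\section{Preliminaries}\label{s:prelim}

\subsection{Lipschitz functions on Euclidean spaces}

We need the following form of Weierstrass' approximation theorem.

\begin{lem}\label{l:poly}
Let $K\subset\R^N$ be compact, $U\colon K\to\R$ be $\Lambda$-Lipschitz, and $\varepsilon>0$. Then there is a polynomial $p$ with $\abs{p-U}\le\varepsilon$ and $\abs{\nabla p}\le\Lambda+\varepsilon$ on $K$.
\end{lem}

\begin{proof}
McShane's formula $x\mapsto\min_{y\in K}\{U(y)+\Lambda\abs{x-y}\}$ extends $U$ to a $\Lambda$-Lipschitz function on $\R^N$. Its convolution with a sufficiently narrow Gaussian is $\Lambda$-Lipschitz, lies within $\varepsilon/2$ of $U$ on $K$, and extends to an entire function on $\mathbb C^N$. The Taylor polynomials of this function converge uniformly on $K$, together with their gradients.
\end{proof}

\subsection{Sections and Dirichlet forms}

Let $\sH$ be the direct integral of the spaces $\X_\mu$, that is, the Hilbert space of measurable sections $V$ with $\int\norm{V(\mu)}_\mu^2\diff\PP(\mu)<\infty$, modulo $\PP$-a.e.\ equality. We fix a countable set $\sX\subset\X^\infty$ which is dense for $\norm\cdot_\infty$, and hence dense in every $\X_\mu$. Two standard facts will be used repeatedly.

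\begin{enumerate}
\item[(A)] By the Stone--Weierstrass theorem, $\Cyl$ is uniformly dense in $\cC(\sP)$. Hence it is dense in $L^2(\PP)$ and separates finite signed Borel measures on $\sP$. In particular, if $V\in\sH$ and $\int\scal Vw\,v\diff\PP=0$ for all $v\in\Cyl$ and $w\in\sX$, then $V=0$.
\item[(B)] If uniformly bounded functions $a_n$ converge to $a$ in probability, and $V_n\to V$ in $L^1$, $L^2$ or $\sH$, then $a_nV_n\to aV$ in the same space. To see this, write $a_nV_n-aV=a_n(V_n-V)+(a_n-a)V$ and apply dominated convergence to the last term.
\end{enumerate}

A closed, densely defined, non-negative symmetric form $\cE$ on $L^2(\PP)$ is a \emph{Dirichlet form} if it is Markovian~\cite[\S1.1]{FOT}. This means that for each $\varepsilon>0$ there is a non-decreasing $1$-Lipschitz map $\varphi\colon\R\to[-\varepsilon,1+\varepsilon]$, equal to the identity on $[0,1]$, such that $u\mapsto\varphi(u)$ preserves the domain and does not increase the energy.

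We prove \emph{strong locality} in the following form: $\cE(u,v)=0$ whenever $(u-c)v=0$ a.e.\ for some constant $c$, cf.~\cite[\S I.5]{BH}. This includes the case where $u$ is constant on a neighborhood of the support of $v$.

\section{Proof of the main result}\label{s:proof}

A Lipschitz function has two candidate derivatives. The first is a weak limit of gradients of cylinder functions (\S\ref{ss:approx}). It is linear in the direction, but comes with a crude bound. The second is the a.e.\ limit of the difference quotients (\S\ref{ss:flow}). It obeys the sharp bound, but is not evidently linear in the direction. In \S\ref{ss:end} we show that both satisfy the same integration-by-parts formula, so that they agree.

\subsection{On the approximation of Lipschitz functions}\label{ss:approx}

The measure $\PP$ plays no role in this step. For $\bx=(x_1,\dots,x_n)\in M^n$ and $w\in\X^\infty$ write
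\[
\emp_n(\bx)\coloneqq\frac1n\sum_{i=1}^n\delta_{x_i},
\qquad
w^{(n)}(\bx)\coloneqq(w_{x_1},\dots,w_{x_n}).
\]

\begin{prop}[cf.~\cite{CM}]\label{p:approx}
Every Lipschitz function $u\colon\sP_2\to\R$ is the pointwise limit of a uniformly bounded sequence $u_n\in\Cyl$ with $\sup_n\sup_\mu\norm{\grad u_n(\mu)}_\mu<\infty$.
\end{prop}

\begin{proof}
Embed $M$ smoothly in some $\R^m$, and write $\abs\cdot$ for Euclidean norms. By compactness there is a constant $C$ such that $\dist(x,y)\le C\abs{x-y}$ for all $x,y\in M$ and $\abs\xi\le C\abs\xi_\g$ for all tangent vectors $\xi$. Set $L\coloneqq\Lip[u]$. The coupling $\frac1n\sum_i\delta_{(x_i,y_i)}$ gives
\[
W_2\big(\emp_n(\bx),\emp_n(\by)\big)^2\le\frac1n\sum_{i=1}^n\dist(x_i,y_i)^2\le\frac{C^2}{n}\abs{\bx-\by}^2 ,
\]
so $u\circ\emp_n$ is $CL/\sqrt n$-Lipschitz on $M^n\subset\R^{mn}$. By Lemma~\ref{l:poly} there is a polynomial $p_n$ with
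\[
\abs{p_n-u\circ\emp_n}\le\frac1{\sqrt n},\qquad\abs{\nabla p_n}\le\frac{CL+1}{\sqrt n}\qquad\text{on }M^n .
\]
Define
\[
u_n(\mu)\coloneqq\int_{M^n}p_n\diff\mu^{\otimes n}.
\]
Each monomial of $p_n$ has the form $f_1(x_1)\cdots f_n(x_n)$ with $f_i\in\cC^\infty(M)$, and integrates to $\prod_i\mu f_i$. Thus $u_n\in\Cyl$. Clearly $\abs{u_n}\le\sup\abs u+1$.

Let $X_1,X_2,\dots$ be independent with law $\mu$. The strong law of large numbers, applied to a countable dense subset of $\cC(M)$, shows that $\emp_n(X_1,\dots,X_n)\to\mu$ narrowly almost surely. Since $u$ is bounded and continuous, $\int u\circ\emp_n\diff\mu^{\otimes n}\to u(\mu)$. Hence $u_n(\mu)\to u(\mu)$.

Finally, $u_n(\Psi^{w,t}\mu)=\int p_n(\psi^{w,t}x_1,\dots,\psi^{w,t}x_n)\diff\mu^{\otimes n}(\bx)$. Differentiating at $t=0$ and using the Cauchy--Schwarz inequality,
\[
\abs{\grad_wu_n(\mu)}
=\Big|\int\nabla p_n\cdot w^{(n)}\diff\mu^{\otimes n}\Big|
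\le\frac{CL+1}{\sqrt n}\Big(n\int\abs w^2\diff\mu\Big)^{1/2}
\le C(CL+1)\norm w_\mu .
\]
As $w\in\X^\infty$ is arbitrary, $\norm{\grad u_n(\mu)}_\mu\le C(CL+1)$.
\end{proof}

\subsection{On difference quotients along flows}\label{ss:flow}

\begin{lem}\label{l:flow}
For $\mu\in\sP$, $w,w'\in\X^\infty$ and $s,t\in\R$,
\begin{gather}
W_2(\Psi^{w,t}\mu,\Psi^{w,s}\mu)\le\abs{t-s}\,\norm w_\infty,\label{eq:flow1}\\
\limsup_{t\to0}\frac{W_2(\Psi^{w,t}\mu,\Psi^{w',t}\mu)}{\abs t}\le\norm{w-w'}_\mu .\label{eq:flow2}
\end{gather}
\end{lem}

\begin{proof}
The coupling $(\psi^{w,t},\psi^{w',s})_\sharp\mu$ gives
\[
W_2(\Psi^{w,t}\mu,\Psi^{w',s}\mu)^2\le\int\dist(\psi^{w,t}x,\psi^{w',s}x)^2\diff\mu(x).
\]
Taking $w'=w$ yields~\eqref{eq:flow1}. Now take $s=t$. The ratio $\dist(\psi^{w,t}x,\psi^{w',t}x)/\abs t$ is at most $\norm w_\infty+\norm{w'}_\infty$. It tends to $\abs{w_x-w'_x}_\g$ as $t\to0$, as one sees in normal coordinates at $x$. Bounded convergence yields~\eqref{eq:flow2}.
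\end{proof}

From now on Assumption~\ref{a:ibp} is in force. It is used only through the next lemma.

\begin{lem}[cf.~{\cite[Lem.~6.1]{RS}}]\label{l:shift}
Let $u$ be a bounded Borel function on $\sP$, and let $v\in\Cyl$ and $w\in\X^\infty$. Then
\begin{equation}\label{eq:shift}
\int(u\circ\Psi^{w,t}-u)\,v\diff\PP=\int_0^t\!\!\int u\circ\Psi^{w,s}\cdot\grad_w^*v\diff\PP\diff s,\qquad t\in\R .
\end{equation}
If in addition $\Delta^w_tu\to h$ in $L^2(\PP)$ as $t\to0$, then
\begin{equation}\label{eq:weak}
\int h\,v\diff\PP=\int u\,\grad_w^*v\diff\PP .
\end{equation}
\end{lem}

\begin{proof}
For $u\in\Cyl$, apply~\eqref{eq:ibp} to $u\circ\Psi^{w,s}$ and integrate in $s$, using~\eqref{eq:cyl}. This gives~\eqref{eq:shift}. For fixed $t,v,w$, each side of~\eqref{eq:shift} is the integral of $u$ against a finite signed Borel measure. By~(A) the two measures coincide, so~\eqref{eq:shift} holds for every bounded Borel $u$.

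Under the additional hypothesis, $u\circ\Psi^{w,s}\to u$ boundedly and in probability as $s\to0$. By~(B), the inner integral on the right of~\eqref{eq:shift} is then continuous at $s=0$. Divide by $t$ and let $t\to0$.
\end{proof}

\begin{prop}\label{p:ae}
Let $u\colon\sP_2\to\R$ be Lipschitz and $w\in\X^\infty$. Then the limit $\partial_wu\coloneqq\lim_{t\to0}\Delta_t^wu$ exists $\PP$-a.e.\ and in $L^2(\PP)$.
\end{prop}

\begin{proof}
By~\eqref{eq:flow1}, $\abs{\Delta^w_tu}\le\Lip[u]\norm w_\infty$, so it suffices to prove a.e.\ convergence. Let $N$ be the set where the limit does not exist. It is Borel, since by continuity the upper and lower limits may be taken over rational $t$.

For each $\mu$, the function $t\mapsto u(\Psi^{w,t}\mu)$ is Lipschitz by~\eqref{eq:flow1}, hence differentiable at a.e.\ $t$. By the group law, this says that $\Psi^{w,t}\mu\notin N$ for a.e.\ $t$. By Fubini's theorem, $\int\one_N\circ\Psi^{w,t}\diff\PP=0$ for a.e.\ $t$. For any such $t$, formula~\eqref{eq:shift} applied to $\one_N$ and $v=\one$ gives
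\[
\PP(N)\le\abs t\,\norm{\grad_w^*\one}_{L^1(\PP)} .
\]
Since $\abs t$ can be taken arbitrarily small, $\PP(N)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:end}

\begin{proof}[Proof of (1) and (2)]
Consider the pairs $(u,\D u)$ with $u$ in $\Cyl$, $\cF_\cont$ or $\cF$, and $\D u$ any section as in Definition~\ref{d:F}. They form three linear subspaces of $L^2(\PP)\times\sH$. Let $\sG_0\subset\sG_\cont\subset\sG$ be their closures.

\smallskip\noindent\emph{Step 1: chain rule.}
Let $\varphi\in\cC^\infty(\R)$ have bounded derivative. We claim that the map
\begin{equation}\label{eq:chain}
(u,V)\longmapsto\big(\varphi(u),\varphi'(u)V\big)
\end{equation}
preserves each of $\sG_0$, $\sG_\cont$ and $\sG$. By~(B) it is continuous on $L^2(\PP)\times\sH$, so it is enough to check this before taking closures. For $u\in\cF$,
\[
\Delta_t^w\big(\varphi(u)\big)=a_t\,\Delta_t^wu,\qquad
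a_t\coloneqq\int_0^1\varphi'(u+rt\,\Delta_t^wu)\diff r .
\]
The functions $a_t$ are uniformly bounded. By~\eqref{eq:F} they tend to $\varphi'(u)$ in probability under every $\Psi^{w,s}_\sharp\PP$. By~(B), $\varphi(u)$ satisfies~\eqref{eq:F} with the section $\varphi'(u)\D u$. Since composition with $\varphi$ also preserves $\cC(\sP)$ and $\Cyl$, the claim follows.

\smallskip\noindent\emph{Step 2: closability.}
For $(u,V)\in\sG$, $\varphi\in\cC_c^\infty(\R)$, $v\in\Cyl$ and $w\in\X^\infty$ we have
\begin{equation}\label{eq:dual}
\int\varphi'(u)\scal Vw\,v\diff\PP=\int\varphi(u)\,\grad_w^*v\diff\PP .
\end{equation}
Indeed, for $u\in\cF$ and $V=\D u$ this is~\eqref{eq:weak} applied to $\varphi(u)$, and both sides are continuous in $(u,V)$ by~(B).

Fix $\chi\in\cC_c^\infty(\R)$ with $\chi(0)=0$ and $\chi'(0)=1$. If $(0,V)\in\sG$, then~\eqref{eq:dual} with $\varphi=\chi$, together with~(A), gives $V=0$. Thus $\sG$ is the graph of a closed operator $\D$ from $L^2(\PP)$ to $\sH$, and $\sG_0$, $\sG_\cont$ are graphs of closed restrictions of $\D$. Consequently the three forms are well defined on $\PP$-classes and closable. Their closures are given by~\eqref{eq:E} on the domains $\sF_0\subset\sF_\cont\subset\sF$ of these operators, which are dense by~(A). For each $u\in\sF$ we fix a measurable representative of $\D u$, choosing $\grad u$ when $u$ is a cylinder function.

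\smallskip\noindent\emph{Step 3: Markov property, locality and carr\'e du champ.}
The Markov property follows from~\eqref{eq:chain} with $0\le\varphi'\le1$. Next, let $u\in\sF$ and $c\in\R$. By Step~1,
\[
\sG\ni\Big(\tfrac1n\chi\big(n(u-c)\big),\ \chi'\big(n(u-c)\big)\D u\Big)\xrightarrow{\,n\to\infty\,}\big(0,\one_{\{u=c\}}\D u\big).
\]
By Step~2, $\D u=0$ a.e.\ on $\{u=c\}$. Hence, if $v\in\sF$ and $(u-c)v=0$ a.e., then at almost every point one of $\D u$, $\D v$ vanishes, and $\cE(u,v)=0$.

Finally, take $\varphi(r)=r^2$ on a large interval in~\eqref{eq:chain} and polarize. This gives $uv\in\sF$ and $\D(uv)=u\,\D v+v\,\D u$ for bounded $u,v\in\sF$. Therefore
\[
\cE(u,uv)-\tfrac12\cE(u^2,v)=\int v(\mu)\,\norm{\D u(\mu)}_\mu^2\diff\PP(\mu),
\]
which identifies the carr\'e du champ.
\end{proof}

\begin{proof}[Proof of (3)]
Let $u_n$ be as in Proposition~\ref{p:approx}. Then $u_n\to u$ in $L^2(\PP)$, and a subsequence of $\grad u_n$ converges weakly in $\sH$. The closed subspace $\sG_0$ is weakly closed, so $u\in\sF_0$.

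Let $w\in\X^\infty$. Apply~\eqref{eq:dual} with $\varphi$ equal to the identity near the range of $u$, and then~\eqref{eq:weak} with $h=\partial_wu$ from Proposition~\ref{p:ae}. We obtain
\[
\int\scal{\D u}{w}\,v\diff\PP=\int u\,\grad_w^*v\diff\PP=\int\partial_wu\cdot v\diff\PP,\qquad v\in\Cyl .
\]
By~(A), $\partial_wu=\scal{\D u}{w}$ a.e. This proves the $L^2$-convergence in (3.ii). It also shows that the Borel set
\[
\Omega^u\coloneqq\Big\{\mu\in\sP:\ \lim_{t\to0}\Delta_t^{w'}u(\mu)=\scal{\D u(\mu)}{w'}_\mu\ \text{ for all }w'\in\sX\Big\}
\]
has full measure.

Fix $\mu\in\Omega^u$ and $w\in\X^\infty$. For every $w'\in\sX$, estimate~\eqref{eq:flow2} gives
\[
\limsup_{t\to0}\big|\Delta^w_tu(\mu)-\scal{\D u(\mu)}{w}_\mu\big|
\le\big(\Lip[u]+\norm{\D u(\mu)}_\mu\big)\norm{w-w'}_\mu .
\]
Letting $w'\to w$ completes the proof of (3.ii). Lastly, by the definition of the slope and by~\eqref{eq:flow2} with $w'=0$,
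\[
\big|\scal{\D u(\mu)}{w}_\mu\big|=\lim_{t\to0}\abs{\Delta_t^wu(\mu)}\le\abs{\mathrm Du}(\mu)\,\norm w_\mu .
\]
Since $\X^\infty$ is dense in $\X_\mu$, this is (3.i).
\end{proof}

\paragraph{The intrinsic distance}
As in~\cite{DS}, the theorem bounds $W_2$ by the intrinsic distance of $(\cE,\sF_0)$, and hence by those of the two larger forms.

\begin{cor}
Under Assumption~\ref{a:ibp}, for all $\mu,\nu\in\sP$,
\[
W_2(\mu,\nu)\le\sup\big\{u(\mu)-u(\nu):\ u\in\sF_0\cap\cC(\sP),\ \boldsymbol\Gamma(u)\le1\ \ \PP\text{-a.e.}\big\}.
\]
\end{cor}

\begin{proof}
By Theorem~\ref{t:main}(3), the function $u=W_2(\,\cdot\,,\nu)$ is admissible.
\end{proof}

\section{An example}\label{s:example}

Quasi-invariant examples are discussed in~\cite[\S5]{DS}. The following one shows that Theorem~\ref{t:main} covers more measures, even among atomless measures with full support.

\begin{ese}
Let $\mathsf m$ be the normalized volume of $M$. Let $\rho_1$ be a smooth probability density on $M$ which vanishes on a non-empty open set, and let $\rho_n\equiv1$ on $M^n$ for $n\ge2$. Set
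\[
\PP\coloneqq\sum_{n\ge1}2^{-n}\,(\emp_n)_\sharp\big(\rho_n\,\mathsf m^{\otimes n}\big).
\]
This measure is atomless, and it has full support because empirical measures are dense in $\sP$. For $u,v\in\Cyl$ and $w\in\X^\infty$, the divergence theorem on $M^n$ gives
\[
\int\grad_wu\cdot v\diff\PP=-\sum_{n\ge1}2^{-n}\int_{M^n}(u\circ\emp_n)\,\operatorname{div}\big(\rho_n\,(v\circ\emp_n)\,w^{(n)}\big)\diff\mathsf m^{\otimes n}.
\]
The $n$-th divergence is $O(n)$ in supremum norm. It vanishes wherever $\rho_n$ does, since $\nabla\rho_n=0$ there. The right-hand side is therefore the integral of $u$ against a finite signed measure which is absolutely continuous with respect to $\PP$. Its density serves as $\grad_w^*v$, so Assumption~\ref{a:ibp} holds.

On the other hand, the set of Dirac masses is invariant under every $\Psi^{w,t}$, and only the term $n=1$ charges it. Since $M$ is connected, some $\psi^{w,t}$ carries a point of $\{\rho_1>0\}$ into the interior of $\{\rho_1=0\}$. For this choice, $\Psi^{w,t}_\sharp\PP$ charges the $\PP$-negligible set $\{\delta_x:\rho_1(x)=0\}$. Hence $\PP$ is not quasi-invariant.
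\end{ese}

{\small
\begin{thebibliography}{99}

\bibitem{AGSS}
Ambrosio, L., Gennaioli, L., Savar\'e, G., and Shaposhnikov, A.
\newblock Closability of Dirichlet forms and Rademacher's theorem for log-concave measures in Banach spaces.
\newblock \emph{arXiv:2612.16454}, 2026.

\bibitem{Bog}
Bogachev, V.~I.
\newblock \emph{Differentiable Measures and the Malliavin Calculus}.
\newblock American Mathematical Society, 2010.

\bibitem{BM}
Bogachev, V.~I. and Mayer-Wolf, E.
\newblock Some remarks on Rademacher's theorem in infinite dimensions.
\newblock \emph{Potential Anal.}, 5:23--30, 1996.

\bibitem{BH}
Bouleau, N. and Hirsch, F.
\newblock \emph{Dirichlet Forms and Analysis on Wiener Space}.
\newblock De Gruyter, 1991.

\bibitem{CD}
Carmona, R. and Delarue, F.
\newblock \emph{Probabilistic Theory of Mean Field Games with Applications I}.
\newblock Springer, 2018.

\bibitem{CM}
Cosso, A. and Martini, M.
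\newblock On smooth approximations in the Wasserstein space.
\newblock \emph{Electron. Commun. Probab.}, 28, 2023. arXiv:2303.15160.

\bibitem{DS}
Dello Schiavo, L.
\newblock A Rademacher-type theorem on $L^2$-Wasserstein spaces over closed Riemannian manifolds.
\newblock \emph{J. Funct. Anal.}, 278:108397, 2020. arXiv:1810.10227.

\bibitem{FSS}
Fornasier, M., Savar\'e, G., and Sodini, G.~E.
\newblock Density of subalgebras of Lipschitz functions in metric Sobolev spaces and applications to Wasserstein Sobolev spaces.
\newblock \emph{J. Funct. Anal.}, 285:110153, 2023. arXiv:2209.00974.

\bibitem{FOT}
Fukushima, M., Oshima, Y., and Takeda, M.
\newblock \emph{Dirichlet Forms and Symmetric Markov Processes}.
\newblock De Gruyter, second edition, 2011.

\bibitem{Gig}
Gigli, N.
\newblock On the inverse implication of Brenier--McCann theorems and the structure of $(\sP_2(M),W_2)$.
\newblock \emph{Methods Appl. Anal.}, 18(2):127--158, 2011.

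\bibitem{Mar}
Martini, M.
\newblock Kolmogorov equations on spaces of measures associated to nonlinear filtering processes.
\newblock \emph{arXiv:2107.11865}, 2021.

\bibitem{NZ}
Nekvinda, A. and Zaj\'{\i}\v{c}ek, L.
\newblock A simple proof of the Rademacher theorem.
\newblock \emph{\v{C}asopis P\v{e}st. Mat.}, 113(4):337--341, 1988.

\bibitem{RS}
R\"ockner, M. and Schied, A.
\newblock Rademacher's theorem on configuration spaces and applications.
\newblock \emph{J. Funct. Anal.}, 169:325--356, 1999.

\bibitem{Sod}
Sodini, G.~E.
\newblock The general class of Wasserstein Sobolev spaces: density of cylinder functions, reflexivity, uniform convexity and Clarkson's inequalities.
\newblock \emph{arXiv:2212.10955}, 2022.

\bibitem{Vil}
Villani, C.
\newblock \emph{Optimal Transport, Old and New}.
\newblock Springer, 2009.

\end{thebibliography}
}

\end{document}
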